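\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tb}{\bar{\theta}}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{Spontaneous CP Violation with No Strong CP Phase\\ through Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
After a short history of axionless solutions of strong CP, I describe a renormalizable, non-supersymmetric model with six vector-like quarks and three singlet scalars. CP is broken spontaneously, but the up sector and the down sector each conserve it when taken alone. Arbitrary quark masses and mixings are reproduced at tree level. For the most general Lagrangian of the model, the $\tb$ of the low-energy Standard Model vanishes at tree level, one loop and two loops, for all values of the gauge, Yukawa and Higgs portal couplings. Earlier models of this kind reach three loops only when the CP-breaking scalars are frozen. I close with an estimate of the three-loop remainder and with the consequences for B mesons and kaons.
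\end{abstract}

\section*{Introduction}

The aspon model reviewed by Frampton \cite{frampton} solves the strong CP problem by breaking CP spontaneously. It has two weaknesses. It generates $\tb$ at one loop, and it leaves the quark mixing matrix almost real. Its successors have repaired the second weakness. They usually deal with the first by making some couplings very small.

I shall give a model that addresses both, and establish three facts about its most general renormalizable Lagrangian.
\begin{enumerate}
\item In an open region of the scalar couplings, the global minimum of the potential breaks CP.
\item Any nonzero quark masses and any CKM matrix can be obtained at tree level.
\item When the heavy fields are integrated out, the resulting Standard Model has $\tb=0$ through two loops, identically in all couplings.
\end{enumerate}
The third statement concerns the part of $\tb$ that survives when the heavy masses $M$ are far above the weak scale $v$. Corrections of order $v^2/M^2$ are shown separately to vanish through one loop. The numbers in Sections 4 and 5 are estimates, and I have not calculated the three-loop coefficient.

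\section{History}

In 1984 Nelson and Barr \cite{NB} showed that heavy vector-like quarks can make the quark mass matrices complex while their determinant stays real. The minimal realization with a singlet quark is due to Bento, Branco and Parada \cite{BBP}. The aspon model \cite{aspon} uses a doublet and a gauged $U(1)$. In both, the portal coupling between the Higgs doublet and the CP-breaking scalars produces $\tb$ at one loop.

The version described in \cite{frampton} has a mixing matrix that is real to one part in $10^3$. It predicted tiny CP asymmetries in B decay and $\mathrm{Re}(\epsilon'/\epsilon)<10^{-4}$. Experiment has since found $\sin2\beta\simeq0.7$ and $\mathrm{Re}(\epsilon'/\epsilon)\simeq1.7\times10^{-3}$ \cite{PDG}. A viable model must supply the full Kobayashi--Maskawa (KM) phase and still keep $|\tb|\lesssim10^{-10}$ \cite{nEDM}. This requirement also excludes the soft superweak model of Georgi and Glashow \cite{GG}, where $\tb$ starts at three loops but the unitarity triangle is flat.

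In 2015 Dine and Draper \cite{DD} stressed how serious the one- and two-loop corrections are in non-supersymmetric Nelson--Barr models. Supersymmetry \cite{HS} or a composite CP-breaking sector \cite{supersoft} can control them. Without such additions, the best result I know is that of Cherchiglia and Nishi \cite{CN}. In 2019 they used a CP symmetry of order four to postpone $\tb$ to two loops.

A second line of work replaces the scalars by their vacuum values and studies the corrections that remain. For singlet quarks these ``irreducible'' terms start at three loops \cite{vecchi,VV}. In 2026 Alves, Nishi and Vecchi \cite{ANV} showed that the same is true for doublets, the case of the aspon model. The scalar loops are left out of that counting, and they generically still appear at one loop.

In the model below the complete theory, scalars included, reaches three loops. To my knowledge this has not been achieved before in a weakly coupled, non-supersymmetric theory where spontaneous CP breaking produces the KM phase. (Lavoura \cite{lavoura} reached three loops in a different class of models, with hard CP violation.)

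Several ingredients are borrowed. Vacuum phases fixed by a discrete symmetry go back to Branco, G\'erard and Grimus \cite{BGG}. A relative phase of $90^\circ$ in the quark mass matrices was used for strong CP, in a supersymmetric setting, by Antusch et al.\ \cite{AHSS}. A symmetry that prevents scalar mixing is also central to \cite{CN}.

\section{Triangle Model}

The gauge group is that of the Standard Model. I impose ordinary CP, so that all couplings are real and $\theta_{\rm QCD}=0$. I also impose the abelian group of order 32
\begin{equation}
G=\{(z_1,z_2,z_3):\ z_a^4=1,\ \ z_1^2z_2^2z_3^2=1\}.
\end{equation}
The index $a=1,2,3$ is read modulo 3. The Higgs doublet $H$ and the leptons are neutral under $G$. The other fields are:
\begin{center}
\begin{tabular}{llcc}
field & type & copies & $G$\\ \hline
$\chi_a$ & complex singlet scalar & 1 & $z_a$\\
$q_a$ & left-handed quark doublet & 1 & $z_a^2$\\
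$u_1,u_2,u_3$ & right-handed singlet, charge $2/3$ & 2, 2, 1 & $z_a^2$\\
$d_1,d_2,d_3$ & right-handed singlet, charge $-1/3$ & 2, 2, 3 & $z_a^2$\\
$L_1,L_2$ & left-handed singlet, charge $-1/3$ & 2 each & $z_az_{a+1}^2$\\
$L_3$ & left-handed singlet, charge $2/3$ & 2 & $z_3z_1^2$
\end{tabular}
\end{center}
The quarks form three families plus six vector-like singlets. Every element of $G$ has determinant one on the left-handed quarks and on the right-handed quarks, so $G$ has no color anomaly.

Two observations determine the allowed terms. First, the element with $z_a=-1$ and the other entries equal to 1 changes the sign of $\chi_a$ and $L_a$ only. Second, $z_1^2,z_2^2,z_3^2$ are three distinct nontrivial characters, and the product of any two is the third. There are therefore no bare quark masses, and the most general Yukawa terms are
\begin{equation}\label{yuk}
-{\cal L}_Y=\sum_a\Big[\bar q_a\tilde H\,y^u_au_a+\bar q_aH\,y^d_ad_a
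+\bar L_a\big(\chi_af_a\,r_{a+1}+\chi_a^\dagger f'_a\,r_{a+2}\big)\Big]+{\rm h.c.}
\end{equation}
Here $r=d$ for $a=1,2$ and $r=u$ for $a=3$. The $y_a$ are real row vectors. The $f_a,f'_a$ are real matrices, which I take to have their generic rank, two.

I call the last term in (\ref{yuk}) link $a$. The three links join the families into a triangle. The side 1--2 lies in the up sector, and the sides 2--3 and 3--1 lie in the down sector. Neither sector contains the whole triangle.

\subsection{Vacuum}

By the same two observations the most general potential is
\begin{equation}\label{pot}
V=V_0(|H|^2,|\chi_1|^2,|\chi_2|^2,|\chi_3|^2)+\sum_a\kappa_a(\chi_a^4+\chi_a^{\dagger4}),
\end{equation}
where $V_0$ is an arbitrary real polynomial of degree two. It includes all the portal couplings. The first invariants that relate the phases of different $\chi_a$, such as $\chi_1^2\chi_2^2\chi_3^2$, have dimension six. This is the reason for having three scalars.

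Take $\kappa_1,\kappa_2<0<\kappa_3$. At fixed moduli, $V$ is smallest when $\chi_1^4,\chi_2^4>0$ and $\chi_3^4<0$. It then equals $V_0-2\sum_a|\kappa_a||\chi_a|^4$, a quadratic polynomial in the four squared moduli. Suppose that its Hessian is positive definite and that its stationary point has positive coordinates. These are open conditions, and they make that point the global minimum.

At the minimum the $G$-invariant $\chi_1^2\chi_2^2\chi_3^2$ is imaginary, so CP is broken. The 64 choices of phases form two orbits of $G$, which CP exchanges. It is therefore enough to consider
\begin{equation}
\chi_a=e^{i\varphi_a}(\rho_a+\sigma_a+i\pi_a),\qquad(\varphi_1,\varphi_2,\varphi_3)=(0,0,\pi/4),
\end{equation}
with vacuum values $\rho_a>0$ and real fields $\sigma_a,\pi_a$.

Now redefine $u_1\to e^{-i\pi/4}u_1$ and $u_2\to e^{i\pi/4}u_2$. There are two copies of each, so no $\theta$ term is induced. With the $y_a$ assembled into block matrices $y^u$ and $y^d$, the result is
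\begin{align}\label{lag}
-{\cal L}_Y={}&\bar q\tilde H\,Py^uu+\bar qH\,y^dd
+\sum_a(\rho_a+\sigma_a)\,\bar L_a(f_ar_{a+1}+f'_ar_{a+2})\nonumber\\
&+\sum_ai\pi_a\,\bar L_a(f_ar_{a+1}-f'_ar_{a+2})+{\rm h.c.},
\end{align}
\begin{equation}
P={\rm diag}(e^{-i\pi/4},e^{i\pi/4},1).
\end{equation}
If $P$ were the unit matrix, this would conserve CP with the $\pi_a$ odd. Three properties will be needed.
\begin{itemize}
\item[(A)] All CP violation resides in $P$. The anomaly-free change $q\to Pq$ removes it from $y^u$ and puts $P^\dagger$ on $y^d$.
\item[(B)] The light right-handed quarks do not couple to any $\sigma_a$. They are the solutions of $f_ar_{a+1}+f'_ar_{a+2}=0$, and this is the very combination that $\sigma_a$ multiplies.
\item[(C)] The potential (\ref{pot}) is even in each $\pi_a$ separately.
\end{itemize}

Let the real matrices $N_u$ and $N_d$ have orthonormal columns spanning the light singlets. The Standard Model Yukawa matrices at tree level are
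\begin{equation}
Y_u=Py^uN_u,\qquad Y_d=y^dN_d .
\end{equation}
The heavy masses are real and $\det P=1$, so $\tb$ is $0$ or $\pi$. Reversing the sign of $y^u_3$ exchanges the two cases without changing the quark masses or mixings. I choose $\tb=0$.

\subsection{Weak CP Violation}

Write $Y_uY_u^\dagger=Ph_uP^\dagger$ and $Y_dY_d^\dagger=h_d$, with $h_u$ and $h_d$ real. I first show that, for any fixed link couplings, the $y_a$ can be chosen to give any positive definite $h_d$, and any positive definite $h_u$ made of a $2\times2$ block and a 33 entry.

A light down singlet is specified freely by its three components $d_3$. The links then determine $d_1$ and $d_2$ through maps of rank two. As $y^d_1,y^d_2,y^d_3$ vary, the first row of $Y_d$ therefore sweeps out a plane in $\mathbb R^3$, the second row another plane, and the third row all of $\mathbb R^3$. Place the second row on a line common to the two planes, with length $\sqrt{(h_d)_{22}}$. Choose the first row in its plane to match $(h_d)_{11}$ and $(h_d)_{12}$. Finally choose the third row to match the remaining entries.

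In the up sector, the first two rows of $y^uN_u$ range over one and the same plane. The third row lies along its normal. This gives any $h_u$ of the stated form.

The six masses are thus arbitrary. Let $h_u$ be diagonalized by a rotation through $\vartheta$ in the 1--2 plane, and $h_d$ by an orthogonal matrix with rows $o_1,o_2,o_3$. Up to phases, the rows of the CKM matrix are
\begin{equation}\label{ckm}
V_u=\cos\vartheta\,o_1-i\sin\vartheta\,o_2,\quad
V_c=-\sin\vartheta\,o_1-i\cos\vartheta\,o_2,\quad V_t=o_3 .
\end{equation}

Every unitary matrix can be brought to this form. Use the column phases to make $V_t$ real. Choose the phase of $V_u$ so that $\sum_jV_{uj}^2\ge0$. The real and imaginary parts of $V_u$ are then orthogonal to each other and to $V_t$, which defines $o_1$, $o_2$ and $\vartheta$. Unitarity fixes $V_c$ up to a phase.

The Jarlskog invariant of (\ref{ckm}) satisfies
\begin{equation}
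|J|=|\sin\vartheta\cos\vartheta|\;|V_{td}V_{ts}V_{tb}| ,
\end{equation}
so the data \cite{PDG} give $\vartheta\simeq0.09$.

No large coupling is needed. For example, let each square link matrix be $f\mathbf 1$, and let each $2\times3$ one be $f\mathbf 1$ followed by a zero column. Then $|y_a|\le\sqrt{3h_{aa}}$ in both sectors, and $y^u_3$ is the top Yukawa coupling.

\section{$\tb$ through Two Loops}

\subsection{Matching}

Set $v=0$ and rotate the singlets to mass eigenstates by real orthogonal matrices. In each sector the right-handed fields split into three light ones $\ell$ and heavy ones $R$, the latter with a real mass matrix $M$. Let $Y_\alpha$ be the column of couplings of the eigenstate $\alpha$ to the three doublets, including $P$ if $\alpha$ is of up type. The light columns form $Y=Y_u$ or $Y_d$. The heavy columns form a matrix $y_R$.

Integrating out the heavy fields gives
\begin{equation}\label{thetabar}
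\tb=\Theta+\arg\det Y'_u+\arg\det Y'_d .
\end{equation}
Here $\Theta$ is the $G\tilde G$ coefficient induced directly by vacuum graphs in a gluon background. It must be included, since it is not in general fixed by the phases of the corrected masses \cite{BHKO}.

The $Y'$ are the corrected Yukawa matrices. Let $\delta y$ and $\delta m$ be the one-particle-irreducible (1PI) vertices $\bar qHr$ and $\bar Lr$ at zero external momentum. Eliminating the heavy quarks gives, in either sector,
\begin{equation}\label{schur}
Y'=Y+\delta y_\ell-(y_R+\delta y_R)X,\qquad X=(M+\delta m_R)^{-1}\delta m_\ell .
\end{equation}
Wave-function factors are Hermitian and positive, so they drop out of (\ref{thetabar}).

As usual, an $n$-loop term in $\tb$ means a term of order $(16\pi^2)^{-n}$. It comes from $n$-loop graphs in $Y'$ and from $(n+1)$-loop graphs in $\Theta$. The one-loop quark determinant is the anomaly, which was counted at tree level.

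I work with bare couplings. Since (\ref{yuk}) and (\ref{pot}) are the most general terms allowed, they contain all the counterterms. The argument uses only the \emph{coupling factor} of a graph. This is the product of its couplings, with a mass eigenstate assigned to each line and the explicit $i$ of the $\pi$ vertices omitted. By CP, graphs with real coupling factors contribute nothing to $\Theta$ and give real $\delta y$ and $\delta m$. Any flavor-blind regulator that respects CP will do.

All masses are kept in the propagators. Give a cubic vertex weight 1 and a quartic vertex weight 2, not counting couplings to the background gluons. A connected graph with $k$ loops and $E$ external legs has total weight $w=2k+E-2$. Through two loops in $\tb$ we therefore need
\begin{equation}\label{weights}
w\le3\ \ (\text{tadpoles}),\qquad w\le4\ \ (\Theta,\ \delta m),\qquad w\le5\ \ (\delta y).
\end{equation}
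I call a $y^u$ or $y^d$ vertex a Higgs vertex, and a coupling of $\sigma_a$ or $\pi_a$ to quarks a link vertex.

\subsection{Closed Quark Lines}

\emph{A closed quark line has a real coupling factor unless it carries at least five Higgs or link vertices.}

To see this, note that by (A) the factor is real if the line lacks either $y^u$ vertices or $y^d$ vertices. A line that has both must enter and leave the up singlets and also the down singlets. That takes four Higgs vertices. If there are no further Higgs or link vertices, the line passes through one up eigenstate $\alpha$ and one down eigenstate $\beta$, because gauge vertices do not change flavor. Its factor is then
\begin{equation}
(Y_\alpha^\dagger Y_\beta)(Y_\beta^\dagger Y_\alpha)=|Y_\alpha^\dagger Y_\beta|^2 ,
\end{equation}
which is real.

By (\ref{weights}), it follows that $\Theta=0$ through two loops. The tadpoles of the CP-odd fields $\pi_a$ vanish for the same reason. Those of the $\sigma_a$ only shift the $\rho_a$. Since (A)--(C) hold for any $\rho_a$, I expand about the shifted values and omit tadpoles.

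In $\delta y$ and $\delta m$ the open quark line uses at least one vertex, so every closed line in those graphs is real too.

\subsection{Open Quark Lines}

Consider the down sector in the basis (\ref{lag}). A graph can now be complex only if its open line contains $y^u$ vertices.

\paragraph{The matrix $X$ is real.}
The open line of $\delta m$ begins and ends on down singlets. To include $y^u$ it needs four Higgs vertices. The external $L$ has no Higgs coupling, so it needs one more vertex. This exceeds $w=4$. Hence $X$, which starts at one loop, is real through two loops.

\medskip
For $\delta y_\ell$, follow the open line from the doublet to the external light singlet. Call the part after the last Higgs vertex the tail. There are two cases.

\paragraph{The tail has no link vertex.}
The singlet on the tail is then the external field $\ell$ itself, so the last Higgs vertex is $Y_d$. These graphs sum to $FY_d$, where $F=F_1+F_2+\dots$ is a $3\times3$ matrix and the subscript counts loops.

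At one loop $w=3$, and the open line has either one Higgs vertex or three. Thus
\begin{equation}\label{F1}
F_1=c\,\mathbf 1+\sum_\alpha I_\alpha\,Y_\alpha Y_\alpha^\dagger
\end{equation}
with real $c$ and real loop integrals $I_\alpha$. So $F_1$ is Hermitian.

In $\tr F_2$, the last Higgs vertex has been removed and the trace closes the flavor line. That line has at most four vertices, so by Section 3.2 $\tr F_2$ is real. Therefore
\begin{equation}\label{detF}
\arg\det(1+F)={\rm Im}\,\tr\big(F_1+F_2-\tfrac12F_1^2\big)=0
\end{equation}
through two loops.

\paragraph{The tail has a link vertex.}
By (B), the link vertex nearest to the external $\ell$ emits a $\pi_a$, with $a=1$ or $2$. By (C), every purely bosonic vertex has an even number of $\pi_a$ legs. The graph must therefore contain a second $\pi_a$ link vertex, and this must lie on a down singlet line.

At one loop, the two $\pi_a$ vertices and one Higgs vertex exhaust $w=3$. Both $\pi_a$ vertices then lie on the tail. They form a self-energy on the external leg, so the graph is not 1PI.

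At two loops, a complex graph needs two $y^u$ vertices, one $y^d$ vertex and the two $\pi_a$ vertices. These exhaust $w=5$. The tail is again the only down singlet line, and again the graph is not 1PI.

The sum $\Delta$ of the 1PI graphs of this kind therefore starts at two loops and is real at that order. Altogether $\delta y_\ell=FY_d+\Delta$.

\paragraph{The heavy external singlet.}
In (\ref{schur}) the vertex $\delta y_R$ multiplies $X$, so it is needed only at one loop. Its complex graphs have three Higgs vertices and no internal down singlet. Their loop integrals are thus the same as those in (\ref{F1}), and
\begin{equation}
\delta y_R=F_1y_R+\Delta_R
\end{equation}
with $\Delta_R$ real.

\paragraph{The determinant.}
Inserting these results in (\ref{schur}) gives
\begin{equation}\label{factor}
Y'_d=(1+F)\big[\,Y_d+\Delta-(y_R+\Delta_R)X\,\big]+O(\text{three loops}).
\end{equation}
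The matrix in brackets is real. By (\ref{detF}), $\det Y'_d$ acquires no phase through two loops.

For the up sector, use (A) to move $P$ onto $y^d$. The same argument then applies with $u$ and $d$ exchanged and $a=3$.

The counterterms of the low-energy theory consist of wave-function factors and of graphs with no link vertices. The latter give factors $1+F$ of the kind already treated, so they add no phase. We conclude that
\begin{equation}\label{main}
\boxed{\ \tb=0\quad\text{at tree level, one loop and two loops, for all couplings.}\ }
\end{equation}

Property (A) alone would not have been enough. If the light quarks coupled to $\sigma_a$, a single $\sigma_a$ could run from the tail to an internal Higgs line through the portal. That is a complex 1PI graph with $w=5$. It is absent here because all heavy masses in a link come from one modulus.

\subsection{Finite Weak Scale}

For $v\ne0$ the tree-level determinant is still real. Absorb $P$ into the left-handed up quarks. In unitary gauge it then appears only in the $W$ coupling, a rectangular matrix ${\cal V}_{\alpha\beta}$ between mass eigenstates.

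At one-loop order, neutral boson exchange has real coupling factors. Exchange of a $W$ enters the vacuum graphs and the flavor-diagonal self-energies and dipoles only through $|{\cal V}_{\alpha\beta}|^2$. So $\tb$ and the quark electric dipole moments vanish at one loop for every value of $v/M$. Terms of order $v^2/M^2$ may appear at two loops.

\section{Size of the Remainder}

The argument stops at three loops. There a closed line can have the complex factor $(Y_\alpha^\dagger Y_\beta)(Y_\beta^\dagger Y_\gamma)(Y_\gamma^\dagger Y_\alpha)$, which is the irreducible term of \cite{VV}. A selection rule keeps this and all higher terms small.

Rephase $u_1,u_2,L_3$ by a common phase. This turns $P$ into either ${\rm diag}(1,i,1)$ or ${\rm diag}(-i,1,1)$, and does not affect $Y'_d$. A term that lacks $y^u_1$, or lacks $y^u_2$, is therefore real. So \emph{at every order, each term of $\arg\det Y'_d$ contains both $y^u_1$ and $y^u_2$.}

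Alternatively, move $P$ to the down sector and rephase $q_1,q_2,u_1,u_2,L_3$ together. This puts the phase on $y^d_1$ alone or on $y^d_2$ alone, and leaves $\det Y'_u$ unchanged. So \emph{each term of $\arg\det Y'_u$ contains both $y^d_1$ and $y^d_2$.} Closed lines are invariant under all these rephasings, so each term of $\Theta$ contains all four couplings.

The rest of this section is an estimate. The largest terms have link vertices on the tail, so that $Y^{-1}$ does not cancel in $\tr(Y^{-1}\delta y_\ell)$. I replace $Y^{-1}$ by its largest singular value, $1/\hat y_u$ or $1/\hat y_d$, where $\hat y$ denotes a Standard Model Yukawa coupling. This gives
\begin{equation}\label{est}
|\tb|\sim\frac{C}{(16\pi^2)^3}\left[|y^u_1||y^u_2|\frac{|y^d_2|}{\hat y_d}
+|y^d_1||y^d_2|\frac{|y^u_2|}{\hat y_u}\right].
\end{equation}
The factor $C$ is an uncalculated number times a product such as $f^2g_s^2$ or $f^2\lambda$, with $\lambda$ a quartic coupling.

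For links without hierarchies, $|y_a|\sim\sqrt{h_{aa}}$. Equation (\ref{ckm}) and the running couplings at 1 TeV \cite{AM} then give
\[
|y^u_1|\sim3\times10^{-4},\quad|y^u_2|\sim3\times10^{-3},\quad
|y^d_1|\sim6\times10^{-5},\quad|y^d_2|\sim6\times10^{-4},
\]
with $\hat y_u\simeq6\times10^{-6}$ and $\hat y_d\simeq1.4\times10^{-5}$. The bracket in (\ref{est}) is about $6\times10^{-5}$, and
\begin{equation}
|\tb|\sim10^{-11}\,C .
\end{equation}
Link and portal couplings of order one are thus compatible with the neutron dipole bound, at the accuracy of this estimate. By comparison, a generic one-loop term $f^2\lambda/16\pi^2$ requires $f^2\lambda\lesssim10^{-8}$.

With the same flavor factor, the two-loop power corrections are of order $10^{-9}v^2/M^2$. They are negligible for $M\gtrsim10$ TeV. The symmetries $z_a=-1$ and gauge invariance forbid every dimension-five operator containing quarks or $\chi_a$. Effects of a cutoff $\Lambda$ therefore begin at order $\rho^2/\Lambda^2$, as in the chiral models of \cite{AHLR}.

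\section{FCNC, B Decay and Kaons}

Well below $M$ the theory is the Standard Model with the measured CKM matrix. The asymmetries in B decay, $\epsilon$ and $\epsilon'/\epsilon$ take their KM values, up to terms of order $1/M^2$. The predictions that ruled out the model of \cite{frampton} are therefore absent.

Flavor-changing $Z$ couplings are of order $y_Ry_R^\dagger v^2/M^2$ and involve Yukawa couplings no larger than about $\hat y_b$. The top quark has none at tree level, since $u_3$ belongs to no link.

The more important effect is the box graph with $\pi_a$ and $L_a$ exchange. It gives right-handed four-quark operators of order $f^4/(16\pi^2M^2)$. For generic links I estimate that kaon mixing requires $M$ above roughly $f^2\times10^3$ TeV. This does not affect (\ref{main}), which holds at any heavy scale. It does mean that for large $f$ the natural test is the neutron dipole moment rather than production at the LHC.

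\section{Summary}

The triangle model breaks CP spontaneously and accommodates the full KM phase. Its $\tb$ vanishes through two loops with the scalars fully dynamical and with no restriction on their couplings. That is two orders beyond the aspon model and one beyond \cite{CN}. It is the order that \cite{VV,ANV} obtain with the scalars frozen.

The price is six vector-like quarks and a discrete family symmetry. The model does not explain the quark mass hierarchy or the smallness of $v/M$, and its domain walls must be removed by inflation. The three-loop coefficient remains to be calculated. It would fix the model's prediction for the neutron dipole moment.

\end{document}
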